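\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem*{claim}{Claim}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\L{\Lambda}
\def\O{\Omega}
\def\W{\mathcal{W}}
\def\p{\mathfrak{p}}
\def\ol{\overline}
\def\ll{\langle}
\def\rr{\rangle}
\def\Bl{\operatorname{Bl}}
\def\coker{\operatorname{coker}}
\def\sign{\operatorname{sign}}
\def\Hom{\operatorname{Hom}}

\begin{document}

\title{Bordered Blanchfield forms and the clasp number of links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Borodzik, Friedl and Powell showed that two links have Witt equivalent Blanchfield forms if their 4-dimensional clasp number equals the difference of the ranks of their Alexander modules. We remove this hypothesis. If the clasp number is $c$, then adding $c$ rows and columns to a matrix for one Blanchfield form gives a matrix for the other, up to an algebraic notion of concordance. In particular $c$ is at least the difference of the ranks plus the least size of a matrix representing the difference of the Witt classes.

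Both bounds are optimal for coloured links. For a fixed number of components we find the sharp range in which the second bound is always attained. As an application we construct $m$-component boundary links with vanishing multivariable signature whose clasp number and unlinking number equal $2^m-1$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Bounds for the clasp number and the Gordian distance}
A \emph{link} will be an oriented link in $S^3$ with $m$ ordered components and a surjective colouring of the components by $1,\dots,\mu$. Ordinary ordered links are the case $\mu=m$. Two links whose distance we measure always have the same number of components and the same colouring. We consider two distances.
\begin{enumerate}
\item The \emph{Gordian distance} $g(L,J)$ is the least number of crossing changes that turn $J$ into $L$.
\item The \emph{4-dimensional clasp number} $c(L,J)$ is the least number of transverse double points of $m$ immersed annuli in $S^3\times I$, the $i$th of which joins $L_i$ to $J_i$.
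\end{enumerate}
We have $c(L,J)\le g(L,J)$. Put
\[ \L=\Z[t_1^{\pm1},\dots,t_\mu^{\pm1}],\quad \L_S=\L[(1-t_1)^{-1},\dots,(1-t_\mu)^{-1}],\quad \O=\Q(t_1,\dots,t_\mu),\]
with the involution $\ol{t_i}=t_i^{-1}$. Let $X_L$ be the exterior of $L$. By the \emph{Blanchfield form} $\Bl_L$ we mean the whole Alexander module $H_1(X_L;\L_S)$, together with the $\O/\L_S$-valued pairing on its torsion submodule. The rank of the module is denoted by $\beta(L)$, and it is at most $m-1$.

The main theorem of Borodzik, Friedl and Powell \cite[Theorem~1.1]{BFP}, stated there for $\mu=m$, says that
\[|\beta(L)-\beta(J)|\le c(L,J),\]
and that $\Bl_L\oplus-\Bl_J$ is metabolic if equality holds. The inequality is due to Kawauchi \cite{Ka}. When it is strict the theorem says nothing about the forms, so it never gives a lower bound larger than $m$. Our aim is to find the relation between the two forms for every value of $c(L,J)$.

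We need some terminology; details are in Section~\ref{sec:forms}. A hermitian matrix $H$ over $\L_S$, possibly singular, presents a form $\lambda(H)$ on its cokernel. For example $\Bl_J\cong\lambda(H_J)$, where $H_J$ is the matrix of a C-complex for $J$ \cite{CFT,Co}. Every form $\lambda$ has a Witt class $[\lambda]$ in an abelian group $\W$, and $[\lambda]=[\lambda']$ if and only if $\lambda\oplus-\lambda'$ is metabolic. Let
\[\Sigma=\{f\in\L\mid f(1,\dots,1)=\pm1\}.\]
We call two forms \emph{concordant} if they have the same Witt class and become isomorphic when $\Sigma$ is inverted.

A \emph{$c$-bordering} of $H$ is a hermitian matrix over $\L_S$ of the shape
\[\begin{pmatrix}H&B\\ \ol{B}^T&A\end{pmatrix},\qquad A\text{ of size }c\times c.\]
Let $d(\lambda,\lambda')$ be the least $c$ such that some matrix presenting $\lambda'$ has a $c$-bordering presenting $\lambda$. Let $d_\Sigma(\lambda,\lambda')$ be the minimum of $d$ over all pairs of forms concordant to $\lambda$ and $\lambda'$ respectively. Here is our first main theorem.

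\begin{theorem}\label{thm:border}
Let $L$ and $J$ be links, and let $H_J$ be the matrix of a totally connected C-complex for $J$. Then $H_J$ has a $c(L,J)$-bordering whose form is concordant to $\Bl_L$, and a $g(L,J)$-bordering whose form is isomorphic to $\Bl_L$. In particular
\[ d_\Sigma(\Bl_L,\Bl_J)\le c(L,J)\qquad\text{and}\qquad d(\Bl_L,\Bl_J)\le g(L,J).\]
\end{theorem}

Retaining only ranks and Witt classes gives a more explicit bound. For $w\in\W$, let $\rho(w)$ be the least size of a hermitian matrix $A$ over $\L_S$ with $\det A\neq0$ and $[\lambda(A)]=w$. We allow the empty matrix, and put $\rho(w)=\infty$ if there is no such $A$.

\begin{theorem}\label{thm:witt}
For all links $L$ and $J$ we have
\[|\beta(L)-\beta(J)|+\rho\big([\Bl_L]-[\Bl_J]\big)\ \le\ d_\Sigma(\Bl_L,\Bl_J)\ \le\ c(L,J).\]
Moreover $\rho([\Bl_L]-[\Bl_J])$ is the minimum, over $k\in\Z$, of the dimension of the anisotropic part of $H_L\oplus-H_J\oplus k\ll1\rr$ over $\O$.
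\end{theorem}

The term $\rho$ vanishes exactly when $\Bl_L\oplus-\Bl_J$ is metabolic, so this contains both assertions of \cite[Theorem~1.1]{BFP}. A split link has rank $m-1$, and its Witt class is the sum of those of its components \cite[Section~2.5]{BFP}. We therefore obtain the following bounds for the unlinking number and the splitting number.

\begin{corollary}
If $\mu=m$, then
\begin{align*}
u(L)&\ge m-1-\beta(L)+\rho([\Bl_L]),\\
\operatorname{sp}(L)&\ge m-1-\beta(L)+\rho\big([\Bl_L]-\textstyle\sum_i[\Bl_{L_i}(t_i)]\big).
\end{align*}
\end{corollary}

\subsection{Optimality}
Our second main theorem says that each of these bounds for $c(L,J)$ and $g(L,J)$ is the best one for $\mu$-coloured links that depends only on the invariants it uses.

\begin{theorem}\label{thm:optimal}
Let $L$ and $J$ be $\mu$-coloured links. Each of the following statements holds for some pair $L',J'$ of $\mu$-coloured links, possibly with more components.
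\begin{enumerate}
\item $\Bl_{L'}\cong\Bl_L$, $\Bl_{J'}\cong\Bl_J$ and $g(L',J')=d(\Bl_L,\Bl_J)$.
\item $\Bl_{L'}$ and $\Bl_{J'}$ are concordant to $\Bl_L$ and $\Bl_J$, and
\[c(L',J')=g(L',J')=d_\Sigma(\Bl_L,\Bl_J).\]
\item $L'$ and $J'$ have the same ranks and Witt classes as $L$ and $J$, and
\[c(L',J')=g(L',J')=|\beta(L)-\beta(J)|+\rho\big([\Bl_L]-[\Bl_J]\big).\]
\end{enumerate}
\end{theorem}

One would like the bound of Theorem~\ref{thm:witt} to be optimal with the number of components fixed as well. This is true in a definite range and false in general.

\begin{theorem}\label{thm:range}
Fix $m$, a colouring, and integers $0\le b,b'\le m-1$. Say that a pair $L,J$ of $m$-component links \emph{realises} $w\in\W$ if $\beta(L)=b$, $\beta(J)=b'$ and $[\Bl_L]-[\Bl_J]=w$.
\begin{enumerate}
\item Every $w$ with $\rho(w)\le 2m-2-b-b'$ is realised by a pair with
\[c(L,J)=g(L,J)=|b-b'|+\rho(w).\]
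If $b'=m-1$, then $J$ can be taken to be the unlink.
\item Some $w$ with $\rho(w)=2m-1-b-b'$ is not realised by any pair.
\item If $\mu=m\ge2$ and $b=b'=m-1$, then some $w$ with $\rho(w)=1$ is realised, but only by pairs with $c(L,J)\ge2$.
\end{enumerate}
\end{theorem}

Thus for $c\le 2(m-1-\min\{b,b'\})$, a class $w$ is realised by a pair of clasp number at most $c$ \emph{if and only if} $|b-b'|+\rho(w)\le c$. For fixed $m$ we do not determine the optimal bound beyond this range.

\subsection{Comparison with earlier bounds}
The other general abelian bound for the clasp number comes from the multivariable signature $\sigma_L$ and nullity $\eta_L$ of Cimasoni and Florens \cite{CF}, in the form proved by Conway, Nagel and Toffoli \cite{CNT}. The form $\Bl_L$ does not see an additive constant in $\sigma_L$, so our theorems do not formally contain that bound. They can, however, be arbitrarily large when it is zero.

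\begin{theorem}\label{thm:examples}
\leavevmode
\begin{enumerate}
\item For each $m=\mu\ge2$ there is a boundary link $L$ that has the same rank, signature function and nullity function as the unlink $U$, whose torsion Alexander polynomial is of the form $f\ol f$, and which satisfies $c(L,U)=u(L)=2^m-1$.
\item For all $n\ge1$ and $\mu\le m=2n+1$ there are links $L$ and $J$ with isomorphic Alexander modules over $\L_S$, zero Witt classes, zero signature functions and equal nullity functions, such that $c(L,J)\ge n$.
\end{enumerate}
\end{theorem}

For the links in (1), the theorem of \cite{BFP} gives $c(L,U)\ge1$, and Theorem~\ref{thm:witt} gives the exact value. For those in (2), the explicit bound of Theorem~\ref{thm:witt} is zero and we need Theorem~\ref{thm:border}.

Our bounds have predecessors for knots. Borodzik and Friedl \cite{BF1,BF2} identified the algebraic unknotting number with the least size of a suitable matrix presenting the Blanchfield form. Friedl, Kitayama and Suzuki \cite{FKS} adapted the bound to the Gordian distance of knots, and Conway \cite{Co} asked for an extension of the method to links. Livingston \cite{Li1,Li2} used the minimal rank of a Witt class over $\Q(t)$ to bound the 4-genus and the unknotting number, and $\rho$ is modelled on his invariant. Witt classes of links have recently been studied as concordance invariants by Cimasoni, Conway and Simian \cite{CCS,Si}. Localisation at $\Sigma$ is a classical tool in link concordance; see \cite{Hi}. Our realisation technique descends from those of Levine \cite{Le} and Kondo \cite{Ko}.

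\medskip
Section~\ref{sec:forms} contains the preliminaries. Theorems~\ref{thm:border} and~\ref{thm:witt} are proved in Section~\ref{sec:clasp}. In Section~\ref{sec:realise} we realise matrices by links and deduce Theorem~\ref{thm:optimal}. Theorems~\ref{thm:range} and~\ref{thm:examples} are proved in Sections~\ref{sec:range} and~\ref{sec:examples}, and Section~\ref{sec:questions} lists two questions.

\subsection*{Conventions}
Immersions may be taken smooth or locally flat; all results hold in both categories. Pairings are antilinear in the first variable. We write $\ll f_1,\dots,f_r\rr$ for a diagonal form, and $k\ll1\rr$ for $|k|$ copies of $\ll\sign k\rr$. We put $z_i=(1-t_i)(1-t_i^{-1})$, $\L_\Sigma=\Sigma^{-1}\L$ and $\L_{S\Sigma}=\Sigma^{-1}\L_S$.

\section{The Blanchfield form and its Witt class}\label{sec:forms}

\subsection{Forms and Witt classes}
A \emph{form} is a finitely generated $\L_S$-module $M$ with a hermitian pairing $TM\times TM\to\O/\L_S$ on its torsion submodule. We require that it pairs the localisations $TM_{\ol\p}$ and $TM_\p$ nonsingularly for every height one prime $\p$. Blanchfield forms have this property, by duality over the discrete valuation ring $\L_\p:=(\L_S)_\p$. As in \cite{BFP}, a form is \emph{metabolic} if the quotient $\hat tM$ of $TM$ by its maximal pseudo-null submodule has a submodule $P$ with $P=P^\perp$.

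For a hermitian $n\times n$ matrix $H$, the form $\lambda(H)$ is the module $\L_S^n/H\L_S^n$ with the pairing
\[([x],[y])\longmapsto-\ol x^Tv,\qquad\text{where }v\in\O^n\text{ and }Hv=y.\]
Its rank is the nullity of $H$. The same definitions apply over $\L_{S\Sigma}$.

Call a height one prime $\p$ of $\L_S$ \emph{symmetric} if $\p=\ol\p$. For such $\p$, let $\W_\p$ be the Witt group of nonsingular hermitian $\O/\L_\p$-valued pairings on $\L_\p$-modules of finite length. We use the following standard facts; see \cite{Sc}. If $P\subset P^\perp$ is a submodule of such a pairing, then $P^\perp/P$ has the same Witt class. For maximal $P$ this subquotient is \emph{anisotropic}, meaning that no nonzero element pairs to zero with itself, and it depends only on the Witt class. In particular, a pairing with zero Witt class is metabolic.

We put $\W=\bigoplus_{\p=\ol\p}\W_\p$. The Witt class $[\lambda]\in\W$ of a form is the family of the classes of its localisations.

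\begin{lemma}
A form is metabolic if and only if its Witt class is zero.
\end{lemma}

\begin{proof}
A metaboliser localises to a metaboliser at each symmetric prime. Conversely, choose a metaboliser $P_\p\subset TM_\p$ for each symmetric $\p$. For each pair $\p\ne\ol\p$, put $P_\p=TM_\p$ and $P_{\ol\p}=0$. Let $P$ consist of the elements of $\hat tM$ whose image lies in $P_\p$ for every $\p$. Only finitely many $TM_\p$ are nonzero, so $P$ localises to $P_\p$. Since $\L_S=\bigcap_\p\L_\p$, membership of $P^\perp$ can be tested at the height one primes. Hence $P^\perp=P$.
\end{proof}

Let $W(\O)$ be the Witt group of hermitian forms over $\O$. The Witt class of a singular hermitian form means that of its quotient by the radical. Given a nonsingular form $h$, choose a $\L_\p$-lattice $M$ contained in its dual $M^\#$. Let $\partial_\p h\in\W_\p$ be the class of the pairing $-h$ on $M^\#/M$. It is independent of $M$, and it vanishes if and only if $h$ has a self-dual $\L_\p$-lattice. This defines a homomorphism $\partial\colon W(\O)\to\W$, and $[\lambda(H)]=\partial H$ for every hermitian matrix $H$ over $\L_S$.

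Every form over $\O$ can be diagonalised with entries in $\L$. So $\rho(w)$ is the least dimension of a form $h$ over $\O$ with $\partial h=w$.

The next lemma is a variant of Harder's theorem on forms over polynomial rings, and we adapt the usual proof by Hermite reduction; compare \cite{Sc}.

\begin{lemma}\label{lem:kernel}
The kernel of $\partial$ consists of the classes $k\ll1\rr$ with $k\in\Z$.
\end{lemma}

\begin{proof}
These classes lie in the kernel. For the converse we use induction on $\mu\ge0$. If $\mu=0$, then a form in the kernel has a unimodular $\Z$-lattice, so it is Witt equivalent to some $k\ll1\rr$ by \cite[Chapter~II]{MH}.

Let $\mu\ge1$, and let $h$ be anisotropic with $\partial h=0$. Put $K=\Q(t_1,\dots,t_{\mu-1})$ and $s=(1-t_\mu)^{-1}$. Then $\O=K(s)$ and $\ol s=1-s$. We write $\deg$ for the degree in $s$.

\begin{claim}
A $K[s]$-lattice $M$ of rank $n\ge1$ in an anisotropic space contains a vector $v\ne0$ with $n\deg h(v,v)\le\deg\det M$.
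\end{claim}

Choose $v\ne0$ such that $e=\deg h(v,v)$ is minimal. Then $v$ is primitive. The projection $M'$ of $M$ to $v^\perp$ has $\deg\det M'=\deg\det M-e$. Each nonzero $v'\in M'$ lifts to a vector $y=v'+\alpha v\in M$ with $\deg\alpha<0$, so $h(v',v')=h(y,y)-\alpha\ol\alpha\, h(v,v)$ has degree at least $e$. Induction on $n$ gives $(n-1)e\le\deg\det M-e$, which proves the claim.

The involution exchanges the primes $(s)$ and $(1-s)$ of $K[s]$. So the localisation of $K[s]$ at an invariant nonzero prime is one of the rings $\L_\p$, and there $h$ has a self-dual lattice. For a pair of primes exchanged by the involution, take any lattice at one and its dual at the other. In this way we obtain a self-dual $K[s]$-lattice. By the claim it contains a vector $v$ with $h(v,v)\in K^\times$. Splitting off $v$ and repeating, we see that $h$ is extended from a form $h_0$ over $K$.

It remains to show that $\partial h_0=0$. Let $\p$ be a symmetric prime in $\mu-1$ variables, and let $T$ be the anisotropic pairing representing $\partial_\p h_0$. The extension of $T$ to the localisation at $\p\L_S$ represents $\partial_{\p\L_S}h=0$. Up to a unit, a nonzero element of this extension is a polynomial $\sum_{j\le e}x_js^j$ with $x_j\in T$ and $x_e\ne0$. The coefficient of $s^{2e}$ in its self-pairing is, up to sign, the self-pairing of $x_e$, which is nonzero. So the extension is both anisotropic and metabolic, and $T=0$.
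\end{proof}

\subsection{Localisation at $\Sigma$}
\begin{lemma}\label{lem:sigma}
Let $(X,Y)$ have the homotopy type of a finite CW pair, and suppose we are given a homomorphism $\pi_1(X)\to\Z^\mu$.
\begin{enumerate}
\item If $H_*(X,Y;\Z)$ is $\Z^c$, concentrated in degree $2$, then $H_*(X,Y;\L_\Sigma)$ is $\L_\Sigma^c$, concentrated in degree $2$. A basis of the latter reduces to a basis of the former.
\item If $H_i(X,Y;\Z)=0$ for $i\le1$, then $H_i(X,Y;\L_\Sigma)=0$ for $i\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose bases that put the integral chain complex in Smith normal form, and make the same change of basis over $\L_\Sigma$. An entry of a differential that reduces to $1$ is a unit of $\L_\Sigma$. We cancel such entries one at a time by Gaussian elimination. In (1) only $c$ generators of degree $2$ remain. In (2) no generator of degree at most $1$ remains.
\end{proof}

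Applying (2) to a wedge $Y\subset X_L$ of $m$ meridians, one for each component, gives an epimorphism
\begin{equation}\label{eq:wedge}
H_1(Y;\L_\Sigma)\longrightarrow H_1(X_L;\L_\Sigma).
\end{equation}
Its source is torsion-free of rank $m-1$, and it becomes free when the $1-t_i$ are inverted.

\subsection{Fillings}
Let $Z$ be a compact oriented 4-manifold with a homomorphism $\pi_1(Z)\to\Z^\mu$. We write $h_Z$ for its intersection form over $\O$, and $\delta\colon H_2(Z,\partial Z)\to H_1(\partial Z)$ for the connecting map. If $\delta y$ and $\delta y'$ are torsion, then $y$ and $y'$ lift to $H_2(Z;\O)$, and we have the standard formula
\begin{equation}\label{eq:bl}
\Bl_{\partial Z}(\delta y,\delta y')=-h_Z(y,y');
\end{equation}
see for instance \cite[Section~3]{Co}. This fixes our sign convention. The following argument goes back to Alexander, Hamrick and Vick \cite{AHV}.

\begin{lemma}\label{lem:boundary}
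We have $[\Bl_{\partial Z}]=\partial h_Z$.
\end{lemma}

\begin{proof}
Fix a symmetric prime $\p$ and use coefficients in $\L_\p$. Let $M$ be the image of $H_2(Z)$ in the quotient of $H_2(Z;\O)$ by the radical. Put $T=TH_2(Z,\partial Z)$ and $E=\delta^{-1}(TH_1(\partial Z))$. By duality, $H_2(Z,\partial Z)$ maps onto the dual of $H_2(Z)$ with kernel $T$. Hence $E/T\cong M^\#$.

Duality also gives a nonsingular linking pairing between $T$ and $TH_1(Z)$. For $y\in T$ and $x\in TH_1(\partial Z)$, it pairs $y$ with the image of $x$ to give $\pm\Bl_{\partial Z}(\delta y,x)$. Therefore $P=\delta T$ satisfies
\[P^\perp=\ker\big(TH_1(\partial Z)\to H_1(Z)\big)=\delta E\supset P.\]
Now $P^\perp/P\cong E/(T+\operatorname{im}H_2(Z))\cong M^\#/M$, and by \eqref{eq:bl} the induced pairing is $-h_Z$.
\end{proof}

We call $Z$ a \emph{filling} of a link $L$ if $\partial Z=X_L\cup P$, the coefficient system restricts to that of $X_L$, and $H_*(P;\L_S)=0$. The last condition holds whenever $P$ is glued along tori from pieces $F\times S^1$ in which the circle factor is a meridian, because each $1-t_i$ is a unit of $\L_S$. For the same reason $H_*(\partial X_L;\L_S)=0$. So by the Mayer--Vietoris sequence the inclusion induces an isomorphism $\Bl_L\cong\Bl_{\partial Z}$. Lemma~\ref{lem:boundary} then gives $[\Bl_L]=\partial h_Z$ for every filling.

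Let $R$ be $\L_S$ or $\L_{S\Sigma}$. A filling is \emph{$R$-free} if $H_0(Z;R)=H_1(Z;R)=0$ and $H_2(Z;R)$ is free.

\begin{lemma}\label{lem:free}
If $L$ has an $R$-free filling with intersection matrix $H$, then $\Bl_L\otimes R$ is the form presented by $H$ over $R$.
\end{lemma}

\begin{proof}
The homology of $Z$ vanishes below degree $2$, so duality identifies $H_2(Z,\partial Z;R)$ with the dual of $H_2(Z;R)$. The exact sequence of the pair shows that $H_1(\partial Z;R)=\coker H$, and \eqref{eq:bl} gives the pairing.
\end{proof}

A C-complex is \emph{totally connected} if it has one connected surface for each colour and any two of these surfaces meet. Every link $J$ has one. Conway, Friedl and Toffoli \cite[Sections~3--5]{CFT} prove that the exterior $Z_J$ of such a C-complex, pushed into the 4-ball, is a $\L_S$-free filling of $J$. They also prove that its intersection matrix is
\[H_J=\sum_{\varepsilon\in\{\pm1\}^\mu}\ \prod_i(1-t_i^{\varepsilon_i})\,A^\varepsilon,\]
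where the $A^\varepsilon$ are the generalised Seifert matrices, transposed if necessary to match our conventions.

\section{Borderings and the 4-dimensional clasp number}\label{sec:clasp}

\begin{proof}[Proof of Theorem~\ref{thm:border}]
Let $A\subset S^3\times I$ be a union of immersed annuli with $c$ double points, running from $L\subset S^3\times\{0\}$ to $J\subset S^3\times\{1\}$. Let $W$ be its exterior, oriented so that $\partial W=X_L\cup P\cup-X_J$. Linking with the annuli extends the coefficient systems of both ends over $W$; see \cite[Lemma~3.2]{BFP}. The manifold $P$ is glued along tori from products of punctured annuli with meridians, so $H_*(P;\L_S)=0$. It follows that
\[Z=Z_J\cup_{X_J}W\]
is a filling of $L$.

Duality, excision and the exact sequence of a triple give, with integer coefficients,
\[H_i(W,X_J)\cong H^{4-i}(W,X_L\cup P)\cong H^{4-i}\big(S^3\times I,(S^3\times\{0\})\cup A\big)\cong H^{3-i}(A,L).\]
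Up to homotopy, $A$ is obtained from $L$ by attaching one 1-cell for each double point. So $H_*(W,X_J;\Z)$ is $\Z^c$, concentrated in degree $2$.

Put $R=\L_{S\Sigma}$. By excision and Lemma~\ref{lem:sigma}, the homology $H_*(Z,Z_J;R)$ is $R^c$, concentrated in degree $2$. Since $Z_J$ is $\L_S$-free, we get $H_0(Z;R)=H_1(Z;R)=0$ and an exact sequence
\[0\longrightarrow H_2(Z_J;R)\longrightarrow H_2(Z;R)\longrightarrow R^c\longrightarrow0.\]
Thus $Z$ is $R$-free. Extend the given basis of $H_2(Z_J;\L_S)$ to a basis of $H_2(Z;R)$. After multiplying the $c$ new vectors by elements of $\Sigma$, we may assume that they come from $H_2(Z;\L_S)$. The intersection matrix $H$ in this basis is then a $c$-bordering of $H_J$.

By Lemma~\ref{lem:free}, $\lambda(H)\otimes R\cong\Bl_L\otimes R$. By Lemma~\ref{lem:boundary}, $[\lambda(H)]=\partial h_Z=[\Bl_L]$. So $\lambda(H)$ is concordant to $\Bl_L$.

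Now suppose that $A$ is the trace of $c$ crossing changes, performed in disjoint balls. Outside these balls $W$ is a product. Over each ball it is the exterior of two transverse discs in a 4-ball, which is homotopy equivalent to a torus. The part of $X_J$ in the ball is homotopy equivalent to the wedge of two meridians, which is the 1-skeleton of that torus. So, up to homotopy, $W$ is obtained from $X_J$ by attaching $c$ cells of dimension $2$. The argument above therefore works with $R=\L_S$, and it gives $\lambda(H)\cong\Bl_L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:witt}]
Consider a 1-bordering $H$ of a matrix $H'$, with new column $v$, as a form over $\O$. There are three cases.
\begin{itemize}
\item If $v$ is not in the image of $H'$, then the new basis vector spans a hyperbolic plane with a vector in the radical of $H'$. The nullity drops by one and the Witt class is unchanged.
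\item If $H\cong H'\oplus\ll0\rr$, then the nullity rises by one and the Witt class is unchanged.
\item Otherwise $H\cong H'\oplus\ll a\rr$ with $a\ne0$. The nullity is unchanged and the Witt class changes by $\ll a\rr$.
\end{itemize}
A $c$-bordering is a sequence of $c$ such steps. If the nullity changes by $e$ in total, then at most $c-|e|$ steps are of the third kind. Hence $|e|+\rho(\partial H-\partial H')\le c$. Concordant forms have the same rank and the same Witt class, so this proves the first inequality. The second is part of Theorem~\ref{thm:border}.

Finally $[\Bl_L]-[\Bl_J]=\partial(H_L\oplus-H_J)$. By Lemma~\ref{lem:kernel}, the other preimages of this class under $\partial$ are obtained by adding $k\ll1\rr$. This gives the formula for $\rho$.
\end{proof}

\section{Realising matrices by crossing changes}\label{sec:realise}

\subsection{Crossing discs}
Let $U$ be the $m$-component unlink with the given colouring, and let $\tau_k\in\{t_1,\dots,t_\mu\}$ be the variable of the component $U_k$. The exterior $Z_0\cong\natural^m S^1\times B^3$ of the standard slice discs is a filling of $U$.

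Let $D_1,\dots,D_N$ be disjoint discs in $S^3$ whose boundaries $\gamma_j$ are null-homologous in $X_U$. Attach 2-handles to $Z_0$ along the $\gamma_j$, with integer framings, and call the result $Z$. Then $H_2(Z;\L_S)$ and $H_1(Z;\L_S)$ are the kernel and the cokernel of the map
\[\L_S^N\longrightarrow H_1(Z_0;\L_S),\qquad e_j\longmapsto[\gamma_j].\]
If all the framings are $\pm1$, then surgery on the $\gamma_j$ gives back $S^3$ and turns $U$ into a link $L$ with vanishing linking numbers. The boundary of $Z$ is the zero surgery on $L$. The cores of the surgery tori are meridians, so $Z$ is a filling of $L$.

A \emph{crossing disc} on $U_k$ consists of two small meridional discs of $U_k$ joined by a thin band in $X_U$, in such a way that its two intersections with $U_k$ have opposite signs. Surgery on its boundary with framing $\pm1$ puts a full twist into two strands. So adding or omitting a crossing disc changes $L$ by one crossing change. We call a crossing disc \emph{trivial} if its band is short, untwisted and parallel to $U_k$, so that its boundary is an unknot split from $U$.

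\begin{lemma}\label{lem:moves}
Suppose that the $D_j$ are crossing discs on a component with variable $t$, and put $z=(1-t)(1-t^{-1})$. Let $G$ be a hermitian $N\times N$ matrix over $\L$. Then the bands can be altered, keeping the framings and the homotopy classes of the $\gamma_j$ in $X_U$, so that the intersection form on $H_2(Z;\L_S)\subset\L_S^N$ changes by the restriction of $zG$. The discs whose rows in $G$ are zero are left alone.
\end{lemma}

\begin{proof}
Under a regular homotopy of the framed attaching circles in $X_U$, the intersection form changes by the matrix that counts the double points of the trace, with their signs and their group elements in $\Z^\mu$. This is seen by inserting the trace into a collar of $\partial Z_0$. The two edges of a band are oppositely oriented. The path along $\gamma_j$ from one edge to the other encircles a meridian, so in the $\Z^\mu$-cover the two edges run along lifts of the band that differ by $t^{\pm1}$.

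Push a finger of the $j$th band along an arc that avoids $U$ and all the discs, and then through the $k$th band. We allow $j=k$. There are four double points, with signs $\epsilon,-\epsilon,-\epsilon,\epsilon$ and group elements $x,xt,xt^{-1},x$. By choosing the arc and the direction of passage we can prescribe both $x\in\Z^\mu$ and $\epsilon=\pm1$. The signs add up to zero, so the framings are preserved. The move adds $\epsilon zx$ to the $(j,k)$ entry, and adds the conjugate of this to the $(k,j)$ entry.

Putting a full twist into the $j$th band is a single crossing change between its two edges, which contributes $\pm(t+t^{-1})$ to the $(j,j)$ entry. Restoring the framing contributes $\mp2$. So this move adds $z$ or $-z$ to that entry, according to the direction of the twist.

After each move we again have disjoint crossing discs, and $zG$ is a sum of the changes just described.
\end{proof}

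\subsection{Proof of Theorem~\ref{thm:optimal}}
We write $H_I$ for the principal submatrix of $H$ with index set $I$.

\begin{proposition}\label{prop:realise}
Fix $m$ and a colouring, and let $H$ be a hermitian matrix of size $m-1$ over $\L_S$. Then there are $m$-component links $L_I$, for $I\subset\{1,\dots,m-1\}$, such that
\[\Bl_{L_I}\cong\lambda(H_I)\qquad\text{and}\qquad g(L_I,L_{I'})\le|I\,\triangle\,I'|.\]
If the rows of $H$ indexed by $I$ are zero, then $L_I$ is a link $K_I$ that does not depend on $H$. The link $K_{\{1,\dots,m-1\}}$ is the unlink.
\end{proposition}

\begin{proof}
Multiplying $H$ by a power of $z_1\cdots z_\mu$ is a congruence by a scalar unit of $\L_S$. So we may assume that $H=(1-\tau_m)(1-\tau_m^{-1})G$, where $G$ has entries in $\L$.

The manifold $Z_0$ is homotopy equivalent to a wedge of meridians $x_1,\dots,x_m$. Hence $H_0(Z_0;\L_S)=0$, and $H_1(Z_0;\L_S)$ is free with basis
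\[(\tau_m-1)x_k-(\tau_k-1)x_m,\qquad k=1,\dots,m-1.\]
Up to sign, these are the classes of the commutators $[x_m,x_k]$. Choose disjoint crossing discs $D_1,\dots,D_{m-1}$ on $U_m$ such that the band of $D_k$ goes once around $U_k$ and $\partial D_k$ represents $[x_m,x_k]$. Let $D_k'$ be a parallel copy of $D_k$. Give each $\partial D_k$ the framing $+1$ and each $\partial D_k'$ the framing $-1$.

Let $Z_I$ and $L_I$ be the filling and the link obtained from all the $D_k$ together with the $D_k'$ for $k\in I$. Then $Z_I$ is $\L_S$-free, and $H_2(Z_I;\L_S)$ has basis $\{e_k'-e_k\}_{k\in I}$. The class $e_k'-e_k$ is represented by the sphere made of the two cores and the annulus between the two parallel circles. These spheres are disjoint and embedded, with Euler number $1-1=0$. So the intersection form is zero. Let $K_I$ denote the link $L_I$ at this stage. When $I$ contains every index, the twists cancel in pairs and $K_I=U$.

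Now apply Lemma~\ref{lem:moves} with the matrix that is $G$ on the discs $D_k'$ and zero elsewhere. The intersection matrix of $Z_I$ becomes $H_I$, so $\Bl_{L_I}\cong\lambda(H_I)$ by Lemma~\ref{lem:free}. The discs $D_k$ have not moved, and neither have the $D_k'$ whose rows are zero. Finally, we pass from $L_I$ to $L_{I'}$ by adding or omitting $|I\triangle I'|$ crossing discs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:optimal}]
Any hermitian matrix can be padded with zeros to size $m'-1$, for a large $m'\ge\mu$. So Proposition~\ref{prop:realise} applies to it and to its principal submatrices.

For (1) and (2), choose a matrix and a bordering of it that attain $d$, respectively $d_\Sigma$. The proposition gives links $L'$ and $J'$ with these two forms, and with $g(L',J')$ at most $d$, respectively $d_\Sigma$. Theorem~\ref{thm:border} gives the reverse inequalities.

For (3), put $w=[\Bl_L]-[\Bl_J]$. Choose hermitian matrices $G$ and $A$ over $\L_S$ with nonzero determinants, such that $\partial G=[\Bl_J]$, $\partial A=w$ and $A$ has size $\rho(w)$. Write $0_b$ for the zero matrix of size $b$. The matrices
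\[0_{\beta(L)}\oplus G\oplus A\qquad\text{and}\qquad 0_{\beta(J)}\oplus G\]
are principal submatrices of one matrix, with index sets that differ in $|\beta(L)-\beta(J)|+\rho(w)$ elements. The proposition bounds the Gordian distance of the corresponding links by this number, and Theorem~\ref{thm:witt} gives the reverse inequality.
\end{proof}

\subsection{Boundary links}
The next lemma is used in the following two sections.

\begin{lemma}\label{lem:bdry}
Suppose that the $\gamma_j$ are null-homotopic in $X_U$ and have framings $\pm1$. Let $A$ be the intersection matrix of $Z$. Then $L$ is a boundary link, $[\Bl_L]=\partial A$, and
\[H_1(X_L;\L_S)\cong\L_S^{m-1}\oplus\coker A.\]
\end{lemma}

\begin{proof}
The manifold $Z$ is homotopy equivalent to a wedge of $m$ circles and $N$ two-spheres. So $\pi_1(X_L)$ maps onto the free group $\pi_1(Z)$, taking meridians to a basis, and $L$ is a boundary link. Duality and the exact sequence of $(Z,\partial Z)$ give
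\[0\longrightarrow\coker A\longrightarrow H_1(\partial Z;\L_S)\longrightarrow H_1(Z;\L_S)\cong\L_S^{m-1}\longrightarrow0,\]
and this sequence splits. The Witt class is given by Lemma~\ref{lem:boundary}.
\end{proof}

\section{Links with a fixed number of components}\label{sec:range}

We prove the three parts of Theorem~\ref{thm:range} in turn.

\begin{proof}[Proof of Theorem~\ref{thm:range}(1)]
Write $w=\partial\ll f_1,\dots,f_r\rr$ with $r=\rho(w)$ and $f_j\in\L\setminus\{0\}$. By hypothesis $r=r_1+r_2$ with $0\le r_1\le m-1-b$ and $0\le r_2\le m-1-b'$. Apply Proposition~\ref{prop:realise} to each of
\[0_b\oplus\ll f_1,\dots,f_{r_1}\rr\qquad\text{and}\qquad 0_{b'}\oplus\ll-f_{r_1+1},\dots,-f_r\rr,\]
padded with zeros. Let $L$ and $J$ be the links corresponding to the two displayed matrices. They realise $w$. Writing $K_j=K_{\{1,\dots,j\}}$, we have
\[g(L,J)\le g(L,K_b)+g(K_b,K_{b'})+g(K_{b'},J)\le r_1+|b-b'|+r_2.\]
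Theorem~\ref{thm:witt} gives the reverse inequality for $c(L,J)$. If $b'=m-1$, then $r_2=0$ and $J=K_{m-1}$ is the unlink.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:range}(2)]
Put $q=t_1+t_1^{-1}$, $\p=(q)$, $n=2m-1-b-b'$ and $w=n\,\partial\ll q\rr$. The residue field $F$ of $\p$ embeds in $\C$ compatibly with the involutions: send $t_1$ to $\sqrt{-1}$, and send the other variables to algebraically independent points of the unit circle. So the $\p$-component of $w$, which is the pairing $-q^{-1}\sum\ol x_jy_j$ on $F^n$, is anisotropic. It is therefore a subquotient of every pairing over $\L_\p$ with the same Witt class, and every such pairing needs at least $n$ generators. In particular $\rho(w)=n$.

Since $q(1,\dots,1)=2$, the ring $\L_\p$ contains $\L_{S\Sigma}$. By \eqref{eq:wedge}, the module $H_1(X_L;\L_\p)$ has $m-1$ generators, so its torsion submodule has $m-1-\beta(L)$ generators. The same holds for $J$. A pair realising $w$ would thus give a representative with $2m-2-b-b'<n$ generators, which is impossible.
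\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:range}(3)]
Put $f=1+z_1+z_2$ and $w=\partial\ll f\rr$. We first note the following.

\begin{claim}
Neither $f$, nor $f$ with any one variable set equal to $1$, has the form $\pm r\ol r$ with $r$ a rational function.
\end{claim}

By unique factorisation we could take $r$ to be a Laurent polynomial with integer coefficients. Set one of $t_1,t_2$ that is still present equal to $-1$, and all other variables equal to $1$. We find that $\pm5$ is a square, which is absurd. This proves the claim.

Witt equivalent forms over $\O$ have the same determinant up to sign and factors $r\ol r$. So the claim and Lemma~\ref{lem:kernel} show that $w\neq0$, and hence that $\rho(w)=1$.

Next we realise $w$. Take trivial crossing discs on $U_1$ and $U_2$, lying in disjoint balls, with framings $1$ and $0$. Twist their bands as in the proof of Lemma~\ref{lem:moves}, so that the intersection matrix becomes $\ll1+z_1,z_2\rr$. Slide the first circle over the second along a band that avoids the discs. The new circle bounds a disc in $S^3$, is null-homotopic in $X_U$, and has framing $1$ and self-intersection $f$. By Lemma~\ref{lem:bdry}, surgery on this circle alone gives a link of rank $m-1$ with Witt class $w$. Together with the unlink, it realises $w$.

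Now let $L,J$ be any pair realising $w$. We have $c(L,J)\ge1$ by Theorem~\ref{thm:witt}. Suppose that $L$ and $J$ are joined by annuli $A_1,\dots,A_m$ with exactly one double point.

Deleting a component of a link lowers its rank by at most one, since in an Alexander matrix it amounts to setting a variable equal to $1$ and adding one relation. So every 2-component sublink of $L$ or $J$ has zero Alexander polynomial, and it has linking number zero by the Torres formula. A double point between different annuli would change a linking number. The double point is therefore a self-intersection of some $A_i$.

Blow it up, choosing the orientation so that the two sheets meet the exceptional sphere $E$ with opposite signs. We obtain disjoint embedded annuli in $(S^3\times I)\#\pm\mathbb{CP}^2$, each with zero intersection number with $E$. Let $W$ be their exterior. The coefficient system extends over $W$. The computation of Section~\ref{sec:clasp} shows that $H_*(W,X_J;\Z)$ is $\Z$, concentrated in degree $2$, and that a generator maps to $\pm[E]$. By Lemma~\ref{lem:sigma}, the module $H_2(W,X_J;\L_\Sigma)$ is free on one generator $x$.

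By Lemma~\ref{lem:boundary} we have $\partial h_W=w\ne0$, so $H_2(X_J;\O)\to H_2(W;\O)$ is not onto. Hence the boundary of $x$ is a torsion element of $H_1(X_J;\L_\Sigma)$. This module is torsion-free, because $\beta(J)=m-1$ forces \eqref{eq:wedge} to be an isomorphism. So $x$ lifts to $H_2(W;\L_\Sigma)$. Its self-intersection $a$ satisfies $a(1,\dots,1)=\pm1$, and $h_W$ has the Witt class of $\ll a\rr$. Since $\partial\ll a\rr=\partial\ll f\rr$, Lemma~\ref{lem:kernel} gives
\begin{equation}\label{eq:norm}
af=\pm r\ol r\qquad\text{for some }r\in\O.
\end{equation}

Fill the $i$th annulus back in and set $t_i=1$. The resulting manifold is the connected sum of a concordance exterior with $\pm\mathbb{CP}^2$. By Lemma~\ref{lem:sigma}, its second homology relative to the end containing $X_J$ is generated by $E$. So $x$ maps to $u[E]$ for some $u$, and $a|_{t_i=1}=\pm u\ol u$. Neither $a$ nor $f$ has a zero or a pole along $t_i=1$, and so by \eqref{eq:norm} neither does $r$. Setting $t_i=1$ in \eqref{eq:norm} now contradicts the claim.
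\end{proof}

\section{Examples}\label{sec:examples}

We recall how to compute the signature and the nullity at $\omega\in(S^1\setminus\{1\})^\mu$. The nullity $\eta_L(\omega)$ is the dimension of the specialisation of $H_1(X_L;\L_S)$ at $\omega$ \cite{CF,CNT}. Suppose that all linking numbers of $L$ vanish, and that $Z$ is a 4-manifold over $\Z^\mu$ bounded by the zero surgery on $L$. Toffoli \cite[Section~4]{To} identifies $\sigma_L(\omega)$ with minus the rho invariant of the zero surgery, so that
\begin{equation}\label{eq:sig}
\sigma_L(\omega)=\sign_\omega Z-\sign Z.
\end{equation}

\subsection{A Pfister form}
\begin{proof}[Proof of Theorem~\ref{thm:examples}(1)]
Put $p_m=1+z_m$, and $p_i=1+z_mz_i$ for $i<m$. For $I\subset\{1,\dots,m\}$ let $p_I=\prod_{i\in I}p_i$. Let $A$ be the diagonal matrix with the $2^m-1$ entries $(-1)^{|I|}p_I$, where $I\ne\emptyset$. Thus $\ll1\rr\oplus A$ is the Pfister form $\bigotimes_i\ll1,-p_i\rr$.

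Take $2^m-1$ trivial crossing discs on $U_m$, with framings $(-1)^{|I|}$. Since $p_I\equiv1$ modulo $z_m$, Lemma~\ref{lem:moves} lets us alter them so that the intersection matrix is $A$. The resulting link $L$ has $u(L)\le2^m-1$. By Lemma~\ref{lem:bdry} it is a boundary link of rank $m-1$ with $[\Bl_L]=\partial A$. Up to units of $\L_S$, its torsion Alexander polynomial is $(p_1\cdots p_m)^{2^{m-1}}$, which has the form $f\ol f$. Each $p_i$ is positive on the whole torus. Hence $\eta_L\equiv m-1$, and $\sigma_L\equiv0$ by \eqref{eq:sig}.

By Theorem~\ref{thm:witt} and Lemma~\ref{lem:kernel}, it remains to show that for every $k\in\Z$ the anisotropic part of $A\oplus k\ll1\rr$ has dimension at least $2^m-1$. We use Springer's valuation argument. Let $F=\Q(\sqrt5,\sqrt{-3})$, with the involution that changes the signs of both square roots. Consider the point
\[t_m=\tfrac12(3+\sqrt5),\qquad t_i=\tfrac12(1+\sqrt{-3})\quad(i<m).\]
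Evaluation at this point is an epimorphism $\L\otimes\Q\to F$ that respects the involutions. At this point $z_m=-1$ and $z_i=1$ for $i<m$, so all the $p_i$ vanish. Their Jacobian matrix there is triangular, with nonzero diagonal entries. The completion of $\L\otimes\Q$ at this point is therefore $F[[p_1,\dots,p_m]]$, and the involution acts only on the coefficients. So $\O$ embeds, compatibly with the involutions, in the field $\widehat\O=F((p_1))\cdots((p_m))$, which has a valuation with values in $\Z^m$.

Let $h_0$ be the anisotropic part of $k\ll1\rr$ over $F$. By considering leading terms, we see that the value of $h_0$ on a nonzero vector over $\widehat\O$ is nonzero and has valuation in $2\Z^m$. The nonzero values of $\ll\pm p_I\rr$ have valuations in the coset of $2\Z^m$ determined by $I$. These cosets are all different, so $A\oplus h_0$ is anisotropic over $\widehat\O$. The dimension of the anisotropic part cannot increase under a field extension, and the required inequality follows.
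\end{proof}

\subsection{Forms with zero Witt class}
\begin{proof}[Proof of Theorem~\ref{thm:examples}(2)]
Let $q=t_1+t_1^{-1}$ and $\p=(q)$, as in Section~\ref{sec:range}, and put
\[H=q^2I_n\oplus-q^4I_n.\]
Let $L$ and $J$ be the links that Proposition~\ref{prop:realise} assigns to the full matrices $H$ and $-H$. Their Alexander modules are isomorphic, so their nullities agree. Their Witt classes vanish, because $H$ is hyperbolic over $\O$. The matrix $H(\omega)$ has signature zero for every $\omega$, and the framings add up to zero. So $\sigma_L\equiv\sigma_J\equiv0$ by \eqref{eq:sig}.

Let $G$ be a $c$-bordering of $G'$, where $\lambda(G)$ is concordant to $\lambda(H)$ and $\lambda(G')$ is concordant to $\lambda(-H)$. By Theorem~\ref{thm:border} it suffices to show that $c\ge n$.

Since $\L_{S\Sigma}\subset\L_\p$, concordant forms are isomorphic over $\L_\p$. Diagonalising over this ring, we find that $G$ is congruent to $G_0\oplus q^2G_2\oplus q^4G_4$, where the $G_j$ are diagonal and invertible. The congruence class of $G_2$ modulo $\p$ is determined by $\lambda(G)$. Indeed, multiply the pairing by $q^2$, restrict it to the elements killed by $q^2$, and reduce modulo $\p$; the nonsingular part is $-G_2^{-1}$. So $G_2$ is congruent to $I_n$ modulo $\p$. Similarly the corresponding block $G_2'$ of $G'$ is congruent to $-I_n$ modulo $\p$.

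Let $\omega$ be a point of the torus with first coordinate $\sqrt{-1}$ and with algebraically independent remaining coordinates. Every element of $\L_\p$ is defined near $\omega$, and units do not vanish there. Move the first coordinate slightly, to a point $\omega'$ with $q(\omega')=\epsilon>0$. For $j=1,3$ let $\nu_j(G)$ be the number of negative eigenvalues of $G(\omega')+\epsilon^jI$.

The diagonalising congruence replaces $I$ by a positive definite matrix, which lies between two fixed positive multiples of the identity as $\epsilon\to0$. So for small $\epsilon$, the number $\nu_1(G)$ counts the negative entries of $G_0(\omega)$, while $\nu_3(G)$ counts those of $G_0(\omega)$ and $G_2(\omega)$. The same holds for $G'$. Therefore
\[\nu_3(G)=\nu_1(G)\qquad\text{and}\qquad\nu_3(G')=\nu_1(G')+n.\]
Interlacing of eigenvalues gives $\nu_j(G')\le\nu_j(G)\le\nu_j(G')+c$. We conclude that
\[\nu_1(G')+n=\nu_3(G')\le\nu_3(G)=\nu_1(G)\le\nu_1(G')+c.\qedhere\]
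\end{proof}

\section{Questions}\label{sec:questions}

The obstruction in Theorem~\ref{thm:range}(3) comes from the behaviour of the intersection form along $t_i=1$. Our realisation results avoid it by using additional components.

\begin{question}
Fix $m=\mu$. What is the optimal lower bound for $c(L,J)$ in terms of $b$, $b'$ and $w$ when $\rho(w)>2m-2-b-b'$?
\end{question}

The examples show that $\rho$ and $d_\Sigma$ can be estimated by local methods, but we have not given an algorithm for either.

\begin{question}
Can $\rho([\Bl_L]-[\Bl_J])$ and $d_\Sigma(\Bl_L,\Bl_J)$ be computed from diagrams of $L$ and $J$?
\end{question}

\end{document}
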